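\documentclass[aps,pra,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title{Long-range interactions and the limits of self-correction in two dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Long-range interactions are a well known way around the no-go theorems for self-correcting quantum memories in two dimensions. We show that commuting few-body interactions cannot achieve this if the energy per spin is bounded and the couplings vanish with distance, however slowly. At any non-zero temperature, such a memory loses its entanglement with a reference in a time proportional to its initial relative entropy to the thermal state. The lifetime is therefore bounded independently of system size for equilibrium encodings, and is at most linear in the number of spins for any encoding. For the planar code with anyon couplings $r^{-\alpha}$, this locates the end of long-range protection exactly at $\alpha=2$.
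\end{abstract}

\maketitle

\section{Introduction}

How far must an interaction reach before it can protect a qubit? For a classical bit in the plane, nearest neighbours are enough. For a qubit stored in the planar code they are not, since thermally created anyons can wander freely. In the review \cite{wootton}, the addition of long-range interactions was singled out as the most promising remedy.

The proposals discussed there have something in common. The energy that can be attached to a single spin grows without limit as the memory is made larger. Is this just a feature of those particular models? Or could a better code, with long-range stabilizers or non-Abelian anyons, get by with a bounded energy per spin?

Here we prove that no such code exists among Hamiltonians of commuting few-body terms whose couplings vanish with distance. We assume nothing about the rate of that decay, translational invariance, the ground states or the decoder. The reason is that a faint long-range interaction can support order only in a classical variable. Our task will be to make this precise.

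\section{Why look beyond local interactions?}

The planar and toric codes have a lifetime that does not grow with system size \cite{afh}. The energy barrier is constant for all local stabilizer Hamiltonians in two dimensions \cite{bt,kc}, and for locally consistent commuting projector codes \cite{lcp}. Hastings showed that the thermal states of local commuting Hamiltonians in the plane have no topological order \cite{hastings}. Two recent lifetime bounds are recorded in \cite{recent}: a linear bound for arbitrary encodings in local commuting models, and the exclusion of superpolynomial lifetimes for general local planar models. We therefore claim nothing new for finite range.

One escape is a third dimension, where a self-correcting memory has now been constructed \cite{bdl}. The other is to give up finite range. A logarithmic attraction between anyons was proposed in \cite{hamma}, a power-law repulsion in \cite{chesi}, and interactions that penalize anyon creation ever more strongly with system size in \cite{hutter,pedrocchi}. More recently, long-range loop interactions have been used \cite{gliozzi}. Terms on extended loops are not few-body, and lie outside our scope.

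In \cite{lypp} it was argued that the boson-mediated proposals are unstable, because generic perturbations cut off the divergent energies on which they rely. That work analyses particular models, and its authors note that it is not a rigorous no-go theorem. To our knowledge, no such theorem has been available for general long-range interactions.

\section{A limit on self-correction}

\subsection{The memory and the bath}

Place $n$ spins of dimension $d$ at distinct points of $\mathbb{Z}^2$, with distances measured in the maximum norm. The Hamiltonian is $H=\sum_a h_a$. The non-zero Hermitian terms $h_a$ commute with each other, and $h_a$ acts on a set of spins $X_a$. We require
\begin{align}
|X_a|&\le k, \label{few}\\
\sum_{a:\,x\in X_a}\|h_a\|&\le J, \label{bounded}\\
\sum_{a:\,x,y\in X_a}\|h_a\|&\le j(|x-y|) \quad (x\neq y), \label{decay}
\end{align}
where $j$ is any non-increasing function with $j(r)\to0$ as $r\to\infty$. Codes on a torus are included by folding the torus flat and interleaving its four layers. The thermal state is $\pi=e^{-\beta H}/Z$.

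The bath couples to each spin through $d^2-1$ traceless Hermitian operators $u$ with $\tr(uu')=d\,\delta_{uu'}$. For qubits these are the Pauli operators. Write $u=\sum_\nu u_\nu$, where $u_\nu$ raises the energy by $\nu$. We use the Davies master equation \cite{davies},
\be
\dot\rho=-i[H,\rho]+\sum_{u,\nu}\gamma(\nu)\Big(u_\nu\rho u_\nu^\dagger-\tfrac12\{u_\nu^\dagger u_\nu,\rho\}\Big),
\ee
with $\gamma(\nu)=e^{-\beta\nu}\gamma(-\nu)$. Since the terms commute, only $|\nu|\le2J$ occurs. We assume $\gamma(\nu)\ge\gamma_0>0$ on this interval, as holds for an Ohmic bath.

\subsection{The result}

Let $A$ be a finite-dimensional reference system, untouched by the bath. For a joint state $\rho$, let $\epsilon(\rho)$ be the trace distance to the nearest state that is separable between $A$ and the memory.

\medskip\noindent
\textbf{Theorem.} \emph{For every $\beta>0$ there is a constant $K$, depending only on $\beta$, $k$, $J$ and the function $j$, such that every initial state obeys}
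\be\label{main}
\epsilon(\rho_t)\le\sqrt{\frac{KD}{\gamma_0\,t}},\qquad D=D(\rho_0\,\|\,\rho_A\otimes\pi).
\ee

Here $D$ is the relative entropy, with natural logarithms. To store a qubit is to preserve its maximal entanglement with $A$. No decoder can obtain an entanglement fidelity above $1/2+\epsilon(\rho_t)$, and so the fidelity is at most $3/4$ once $t\ge16KD/\gamma_0$.

For a stored qubit, $D\le2\ln2+D(\rho_{\rm mem}\|\pi)$, where $\rho_{\rm mem}$ is the initial state of the memory alone. In an equilibrium encoding, such as a logical qubit with a thermal syndrome, the last term vanishes. The lifetime is then bounded independently of system size. For any other encoding, including the ground space, the last term is at most $n(\ln d+2\beta J)$. The lifetime is then $O(n)$.

\subsection{From lifetimes to a static problem}

For an operator $Y$ on $A$ and the memory, and a positive operator $W$ on the memory, define
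\be
\|Y\|_W^2=\tr(YWY^\dagger),\qquad \nabla_xY=Y-\frac{\openone_x}{d}\otimes\tr_xY .
\ee
The real work lies in the following statement, which makes no reference to the bath.

\medskip\noindent
\textbf{Proposition.} \emph{There is a $K=K(\beta,k,J,j)$ such that, whenever $\|Y\|_\pi=1$,}
\be\label{static}
\epsilon(Y\pi Y^\dagger)^2\le K\sum_x\|\nabla_xY\|_\pi^2 .
\ee

Let us first see why this gives the theorem. We use a standard bound on entropy production \cite{kt}, and the idea of passing to a time at which that production is small, as in the theory of metastability \cite{bcv}.

Restrict $A$ to the support of $\rho_A$. By mixing in a little of the stationary state $\rho_A\otimes\pi$ and taking a limit, we may assume that $\rho_t$ has full rank. The relative entropy is non-negative, so at some time in $[0,t]$ it falls at a rate $\Sigma\le D/t$. Let the state at that time be $\rho=\sum_is_i|i\rangle\langle i|$. Pairing the jumps $\nu$ and $-\nu$ gives
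\be
\Sigma=\tfrac12\sum_{u,\nu,i,l}\gamma(\nu)\,|\langle i|u_\nu|l\rangle|^2\,(s_l-e^{\beta\nu}s_i)\ln\frac{s_l}{e^{\beta\nu}s_i}.
\ee
Set $Y=\rho^{1/2}\pi^{-1/2}$, so that $\rho=Y\pi Y^\dagger$ and
\be
[u_\nu,Y]\pi^{1/2}=u_\nu\rho^{1/2}-e^{\beta\nu/2}\rho^{1/2}u_\nu .
\ee
The inequality $(a-b)\ln(a/b)\ge4(\sqrt a-\sqrt b)^2$ then yields
\be\label{ep}
\Sigma\ge2\gamma_0\sum_{u,\nu}\|[u_\nu,Y]\|_\pi^2 .
\ee

Long-range terms can produce very many frequencies, so we must not lose a factor for each. Put $Y_s=e^{iHs}Ye^{-iHs}$. The long-time average of $\sum_u\|[u,Y_s]\|_\pi^2$ is exactly the sum in Eq.~(\ref{ep}), and so for some $s$ it is no larger than that sum. Moreover $\nabla_xY_s=d^{-2}\sum_uu[u,Y_s]$ and $\sum_uu^2\le d^2$, where the sums run over the couplings of spin $x$. By the Cauchy--Schwarz inequality,
\be
\sum_x\|\nabla_xY_s\|_\pi^2\le\sum_u\|[u,Y_s]\|_\pi^2\le\frac{D}{\gamma_0t}.
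\ee
The state $Y_s\pi Y_s^\dagger$ differs from $\rho$ by a unitary on the memory, and $\epsilon$ cannot increase with time. Eq.~(\ref{main}) therefore follows from Eq.~(\ref{static}).

\section{Why only classical information survives}

We will prove the proposition first at an abstract level, for any division of the spins with a certain property. We will then draw such a division on the lattice and estimate its cost.

Removing terms at random, and placing the corners of regions in the resulting holes, is an idea of Hastings \cite{hastings}. The algebraic tool is that of Bravyi and Vyalyi \cite{bv}, and a checkerboard with its corners removed is familiar from \cite{bpt}. None of this is enough here, since long-range terms join distant regions at a finite density. The new step is to break these terms into nearby pieces, and to show that the pieces almost always commute. The remaining failures are then controlled without any loss in $n$.

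Throughout, we use the constants
\be
\lambda=3\beta J,\qquad\theta=9^{9k},\qquad\Theta=\theta^2e^{\lambda k\theta^2},
\ee
and fix an integer $R\ge1$ so large that
\be\label{eta}
\eta:=3\beta k^2j(R)\le\frac1{2e\Theta}.
\ee
All algebras are unital and closed under adjoints. We write $\cB(U)$ for all operators on the spins in $U$, $\cN'$ for the commutant of $\cN$, and $\vee$ for the generated algebra.

\subsection{A random Hamiltonian}

Let $v_a=2\|h_a\|-h_a$, so that $\|h_a\|\le v_a\le3\|h_a\|$. Expanding the exponentials, in the manner of \cite{an}, gives
\be
\pi=\sum_\omega W_\omega,\qquad W_\omega=\frac1Z\prod_ae^{-2\beta\|h_a\|}\frac{(\beta v_a)^{n_a}}{n_a!}.
\ee
We think of $\omega=(n_a)$ as placing $n_a$ \emph{marks} on the term $a$. A mark touches a set $U$ if $X_a$ meets $U$. The number of marks touching $U$ is $N(U)$.

On a joint eigenvector of the terms, $W_\omega/\pi$ is the probability of $\omega$ for independent Poisson variables with means $\beta v_a\le3\beta\|h_a\|$. From now on, $\Ex$ refers to an arbitrary independent Poisson law with these bounds on its means. If a function $C(\omega)\ge0$ has $\Ex C\le K$ for every such law, then
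\be\label{average}
\sum_\omega C(\omega)W_\omega\le K\pi .
\ee
Note that $N(U)$ is Poisson with mean at most $\lambda|U|$.

Now fix $\omega$ and $Y$, and write $W=W_\omega$. For an algebra $\cN$ on the memory, let $\delta_W(\cN)$ be the squared distance, in the norm $\|\cdot\|_W$, from $Y$ to $\cB(A)\otimes\cN'$. This increases with both $\cN$ and $W$. We need two facts about it.

Say that $\cN$ \emph{splits} $W$ if $W=W_1W_2$, with positive invertible $W_1\in\cN$ and $W_2\in\cN'$. The first fact is that mutually commuting algebras $\cN_i$, each of which splits $W$, obey
\be\label{sub}
\delta_W\Big(\bigvee_i\cN_i\Big)\le\sum_i\delta_W(\cN_i).
\ee
To see this, let $\cT$ average over conjugation by the unitaries of $\cN$, and put $P(Y)=\cT(YW_1)\cT(W_1)^{-1}$. For $X\in\cB(A)\otimes\cN'$, both $\tr(YWX^\dagger)$ and $\tr(P(Y)WX^\dagger)$ equal $\tr(\cT(YW_1)W_2X^\dagger)$. So $P$ is the orthogonal projection onto $\cB(A)\otimes\cN'$. It is built from left and right multiplication by elements of $\cN$. The projections $P_i$ therefore commute, and $1-\prod_iP_i\le\sum_i(1-P_i)$ gives Eq.~(\ref{sub}).

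To \emph{drop} a mark is to replace its factor $v_a$ by the number $3\|h_a\|$. Dropping $M$ marks gives a weight $\widetilde W$ with $W\le\widetilde W\le3^MW$. If we drop all marks touching $U$, each single-spin algebra in $U$ splits $\widetilde W$. Applying Eq.~(\ref{sub}) to these gives the second fact,
\be\label{local}
\delta_W(\cB(U))\le3^{N(U)}\sum_{x\in U}\|\nabla_xY\|_W^2 .
\ee
Both facts also hold for weights from which some marks have already been dropped.

\subsection{Pieces, blobs and clusters}

The Schmidt factors of an operator on a set $U$ are the operators on $U$ in its Schmidt decomposition across that set. Suppose that two operators commute, and that their supports overlap only within $U$. Then their Schmidt factors on $U$ also commute \cite{bv}. Indeed, writing the operators as $\sum_iF_i\otimes G_i$ and $\sum_lF_l'\otimes G_l'$, their commutator is $\sum_{i,l}[F_i,F'_l]\otimes G_i\otimes G_l'$, and the $G_i\otimes G'_l$ are linearly independent.

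Join two spins of $X_a$ whenever they are within distance $R$. The connected components are the \emph{pieces} of a mark on $a$. Each piece has an algebra, generated by the Schmidt factors of $h_a$ on it. The term $h_a$ lies in the tensor product of these algebras.

Two marks are \emph{tied} if their supports share two spins at a distance greater than $R$. A connected component of marks under this relation is a \emph{cluster}.

Consider two marks that are not tied. Their overlap has diameter at most $R$, and so lies within a single piece of each. Taking $U$ to be the union of those two pieces, we see that their algebras commute. Every other pair of pieces is disjoint. Thus \emph{all pieces of marks that are not tied have commuting algebras}.

Accordingly, call two pieces adjacent if they overlap and their marks are tied. A connected component of pieces is a \emph{blob}. Let $\cA_b$ be the algebra generated by the pieces of the blob $b$. Different blobs have commuting algebras, even when they share spins.

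Each blob belongs to one cluster. If that cluster has $m$ marks, the blob has at most $km$ spins, connected by steps of length at most $R$. Its diameter is therefore less than $kmR$, however far the cluster itself extends.

Let $\cA_c$ be generated by the blobs of the cluster $c$, and let $\cA$ be generated by all blobs. Each $\cA_c$ contains the factors $v_a$ of its own marks and commutes with all others. So it splits $W$.

\subsection{An abstract overview: islands and lakes}

Suppose that the spins have been partitioned into sets called \emph{islands} $O$ and \emph{lakes} $E$, such that \emph{each blob meets at most one island and at most one lake}.

For an island, let $\cM_O$ be generated by $\cB(O)$ and the blobs that meet $O$. It has the form $\cB(O)\otimes\cD_O$, where $\cD_O$ is generated by the Schmidt factors of those blob algebras on the lakes. Blobs meeting different islands overlap only on lakes, so the $\cD_O$ commute with each other. Each blob meets at most one lake, so $\bigvee_O\cD_O=\bigotimes_E\cD_E$ for some $\cD_E\subset\cB(E)$. For a lake, let $\cM_E$ be the commutant of $\cD_E$ within $\cB(E)$.

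Let the index $i$ run over both islands and lakes. The $\cM_i$ commute with each other. Every blob algebra lies in one of them: a blob meeting $O$ does so by definition, and a blob inside $E$ commutes with all the $\cM_O$ and so lies in $\cM_E$. The commutant of $\cM=\bigvee_i\cM_i$ is the tensor product of the centres of the $\cD_E$. It is commutative, and hence $\cM'\subset\cM$.

The $\cM_i$ need not split $W$, since one mark can have pieces in several of them. We therefore keep only the parts
\be
\cE_i=\cM_i\cap\cA' .
\ee
These commute with $W$, and so split it trivially. We claim that
\be
\cC=\Big(\cA\vee\bigvee_i\cE_i\Big)'
\ee
is still commutative.

To show this, average over conjugation by the unitaries of every blob algebra. This fixes $\cM\cap\cA'$, and sends a product of elements of the $\cM_i$ to a product of elements of the $\cE_i$. Such products span $\cM$, so $\bigvee_i\cE_i=\cM\cap\cA'$. This algebra contains $\cM'$. An element of $\cC$ therefore commutes with $\cM'$, and so lies in $\cM$. It then lies in $\cM\cap\cA'$ and commutes with all of it. So $\cC$ is contained in the centre of $\cM\cap\cA'$, which proves the claim.

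Let $Y_\omega$ be the orthogonal projection of $Y$ onto $\cB(A)\otimes\cC$. Write it as $\sum_\alpha y_\alpha\otimes\Pi_\alpha$, using the minimal projectors of $\cC$. These commute with $W_\omega$, so
\be
Y_\omega W_\omega Y_\omega^\dagger=\sum_\alpha y_\alpha y_\alpha^\dagger\otimes\Pi_\alpha W_\omega
\ee
is separable. This is the sense in which only classical information is left.

The unit vector $\bigoplus_\omega YW_\omega^{1/2}$ purifies $Y\pi Y^\dagger$. Its orthogonal projection $\bigoplus_\omega Y_\omega W_\omega^{1/2}$ purifies a multiple of a separable state. The usual bound of trace distance by fidelity now gives
\be\label{sep}
\epsilon(Y\pi Y^\dagger)^2\le\sum_\omega\|Y-Y_\omega\|_{W_\omega}^2 ,
\ee
and by Eq.~(\ref{sub}) each summand obeys
\be\label{three}
\|Y-Y_\omega\|_W^2\le\sum_c\delta_W(\cA_c)+\sum_i\delta_W(\cE_i).
\ee

\subsection{Drawing the islands on the spin lattice}

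Take an integer $w\ge R$, to be fixed below, and set $\ell=6w^4$. A blob is \emph{small} if its diameter is at most $w$, and \emph{big} otherwise. A set \emph{covers} a point if the point lies in its bounding rectangle. A point is \emph{clear} if no small blob covers it.

For each pair of integers $(i,l)$, consider the $w^3$ candidate points
\be
\big(i\ell+3wm-\tfrac12,\;l\ell-\tfrac12\big),\qquad0\le m<w^3 .
\ee
The first clear candidate is chosen as a \emph{corner}. If none is clear, we choose $m=0$ and call the corner \emph{bad}. Let $\xi_{il}$ be its horizontal coordinate.

These corners define a distorted checkerboard. The point $(x_1,x_2)$ belongs to the \emph{cell} $(i,l)$ if
\be
l\ell\le x_2<(l+1)\ell,\qquad\xi_{il'}<x_1<\xi_{i+1,l'},
\ee
where $l'=l$ for $x_2<l\ell+\ell/2$ and $l'=l+1$ otherwise. A cell is even or odd according to the parity of $i+l$. Its diameter is less than $3\ell/2$.

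A small blob that meets two cells of the same parity must cover a corner. For two such cells in one row are more than $\ell/2$ apart, so the cells lie in consecutive rows. The blob then lies in the two half-rows adjoining their common boundary, which are cut at the same values of $\xi$. Equal parity means that one of these cuts separates the two cells. The corner on that cut is covered, and so it is a bad one.

Call a spin \emph{stray} if it lies in a big blob or within distance $w$ of a bad corner. Denote these two sets by $S_1$ and $S_2$, and their union by $S$. We have just shown that any blob meeting two cells of the same parity is entirely stray.

The islands are the odd cells with their stray spins removed. The lakes are the classes of the finest partition of the remaining spins that keeps together each even cell, and also the non-island spins of each blob. Every blob then meets at most one island and at most one lake, as required.

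\subsection{The cost of each algebra}

Let $V_x$ be the set of spins within distance $2\ell$ of $x$. We now bound the three kinds of term in Eq.~(\ref{three}).

For a cluster, $\cA_c$ acts on the union $X_c$ of the supports of its marks. Eq.~(\ref{local}) applies directly.

For an island, $\cE_O$ acts within distance $w$ of one cell, since only small blobs meet $O$. This neighbourhood has diameter at most $2\ell$, and each spin lies in at most four such neighbourhoods. Again we apply Eq.~(\ref{local}).

A lake may be large, and needs more care. Drop all marks touching $S\cap E$, and call the resulting weight $\widetilde W$. Divide $E$ into parts $E_m$: its individual stray spins, and its even cells with their stray spins removed. A piece of a remaining mark contains no stray spin of $E$. It also cannot meet two of these cells, since it would then be entirely stray. So it meets at most one part.

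Let $\cF_m$ consist of the operators on $E_m$ that commute with the piece algebras of all remaining marks. An element of $\cE_E$ commutes with the Schmidt factors of those algebras on $E$, each of which acts on a single part. Hence $\cE_E\subset\bigotimes_m\cF_m$. Each $\cF_m$ commutes with $\widetilde W$, so Eqs.~(\ref{sub}) and (\ref{local}) give
\begin{align}
\delta_W(\cE_E)&\le\sum_m\delta_{\widetilde W}(\cB(E_m))\nonumber\\
&\le3^{N(S\cap E)}\sum_{x\in E}3^{N(V_x)}\|\nabla_xY\|_W^2 .
\end{align}
Note that the large size of a lake is paid for only through its stray spins.

Let $E_x$ be the lake containing $x$, or the empty set if $x$ is on an island. Altogether we have
\be
\|Y-Y_\omega\|_{W_\omega}^2\le\sum_xC_x(\omega)\,\|\nabla_xY\|_{W_\omega}^2,
\ee
where
\be\label{cost}
C_x=\sum_{c:\,x\in X_c}3^{N(X_c)}+3^{N(V_x)}\big(4+3^{N(S\cap E_x)}\big).
\ee
By Eqs.~(\ref{average}) and (\ref{sep}), the proposition will follow once $\Ex C_x$ is bounded uniformly.

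\subsection{Rare defects}

We use two results from probability. The Mecke formula \cite{lp} evaluates the expected sum of a function over ordered $m$-tuples of distinct marks. It equals a sum over $m$-tuples of terms, weighted by the product of their means, of the expectation obtained when those $m$ marks are added to an independent sample. Finner's inequality \cite{finner} concerns non-negative functions $f_i$ of independent variables. If each variable enters at most $r$ of the functions, then
\be\label{finner}
\Ex\prod_if_i\le\prod_i\big(\Ex f_i^r\big)^{1/r}.
\ee

\subsubsection{Clusters are small}

By Eq.~(\ref{decay}), the marks tied to any given mark have total mean at most $\eta$. Consider sets of $m$ marks that are connected by ties and touch a given spin. Choosing a root that touches the spin, and one of the $m^{m-2}$ spanning trees, bounds their expected number by
\be\label{trees}
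\frac{m^{m-2}}{(m-1)!}\,\lambda\eta^{m-1}\le\lambda(e\eta)^{m-1}\le\lambda(2\Theta)^{1-m}.
\ee
If $m$ marks are added to an independent sample, and $U$ is the union of their supports, then
\be\label{weight}
\Ex z^{N(U)}\le z^me^{\lambda kmz}\le\Theta^m\qquad(1\le z\le\theta^2).
\ee
The first term of Eq.~(\ref{cost}) therefore has expectation at most $\sum_m\lambda\Theta2^{1-m}=2\lambda\Theta$.

\subsubsection{Bad corners are rare}

Suppose that a blob covers a candidate point, and that one of its spins is at distance $r$ from that point. Its cluster then has at least $r/kR$ marks. By Eq.~(\ref{trees}), the probability that a given spin belongs to such a cluster decays exponentially in $r$. So there is an integer $r_0$, depending only on $\lambda$, $k$ and $R$, for which these probabilities sum to at most $1/2$ over all spins with $r>r_0$.

With probability at least $e^{-4\lambda r_0^2}$, no mark touches a spin within distance $r_0$ of the point. Conditioning on this only lowers the Poisson means. Each candidate is therefore clear with probability at least
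\be
p=\tfrac12e^{-4\lambda r_0^2},
\ee
which does not depend on $w$.

Whether a candidate is clear depends only on the marks touching spins within distance $w$ of it. These neighbourhoods are disjoint, and a term touches at most $k$ of them. By Eq.~(\ref{finner}), a corner is bad with probability at most $(1-p)^{w^3/k}$.

\subsubsection{Stray spins do not percolate}

Tile the plane with the blocks $[i\ell,(i+1)\ell)\times[l\ell,(l+1)\ell)$. For each block $B$ define
\be
f_B=9^{N(S\cap B)}\,\mathbf{1}[S\cap B\neq\emptyset].
\ee
Whether a spin lies in a big blob is decided by the pieces that come within distance $w$ of it: their component containing the spin either has diameter above $w$ or is the whole blob. So $f_B$ depends only on marks touching the $3\times3$ array of blocks around $B$. Each term thus enters at most $9k$ of these functions.

We will show that $\Ex f_B^{9k}\to0$ as $w\to\infty$. First,
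\be\label{two}
\Ex f_B^{9k}\le\sum_{s=1,2}\Ex\big[\theta^{2N(S_s\cap B)};\,S_s\cap B\neq\emptyset\big].
\ee
The set $S_1\cap B$ is contained in the supports of those clusters that touch $B$ and have more than $w/kR$ marks. Bound the $s=1$ term by a sum over all non-empty families of disjoint connected sets of marks with these two properties. The Mecke formula, with Eqs.~(\ref{trees}) and (\ref{weight}), bounds the result by $e^\zeta-1$, where
\be
\zeta=\ell^2\sum_{m>w/kR}\lambda\Theta2^{1-m}\le4\lambda\Theta\,\ell^2\,2^{-w/kR}.
\ee
The set $S_2\cap B$ lies in the four $w\times w$ squares at the vertices of $B$, and is empty unless one of four corners is bad. By Cauchy--Schwarz, the $s=2$ term is at most
\be
2\,e^{2\lambda\theta^4w^2}(1-p)^{w^3/2k}.
\ee
Both bounds tend to zero. We now fix $w$ so that $(\Ex f_B^{9k})^{1/9k}\le1/(48e)$. This choice depends only on $\lambda$, $k$ and $R$.

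Any two stray spins of a lake are joined by a chain of its stray spins, with steps of length at most $2\ell$. To see this, follow the cells and blobs that link them. Big blobs are entirely stray and have steps of at most $R$. Small blobs have diameter at most $w$, and meet at most one even cell unless entirely stray. So any stretch that avoids stray spins stays in one even cell. For the same reason, $x$ is within $2\ell$ of $S\cap E_x$ whenever that set is non-empty.

Call two blocks neighbours if their indices differ by at most two in each direction. The blocks meeting $S\cap E_x$ then form a connected set in a graph of degree $24$, containing one of the $25$ blocks nearest to $x$. The tree count used in Eq.~(\ref{trees}) shows that there are at most $25(24e)^{m-1}$ such sets of size $m$. Summing over them and using Eq.~(\ref{finner}),
\be
\Ex\,9^{N(S\cap E_x)}\le1+\sum_{m\ge1}\frac{25(24e)^{m-1}}{(48e)^m}<2 .
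\ee
Finally, $\Ex\,9^{N(V_x)}\le e^{8\lambda(4\ell+1)^2}$. One more use of Cauchy--Schwarz in Eq.~(\ref{cost}) gives
\be
\Ex C_x\le K:=2\lambda\Theta+6e^{4\lambda(4\ell+1)^2}.
\ee
This completes the proof of the proposition, and so of the theorem.

\section{Consequences for the planar code}

Let $g_p$ run over the stabilizers of an $L\times L$ planar code, and consider the interaction of the type used in \cite{hutter,pedrocchi},
\be\label{anyon}
H=-\sum_{p\neq p'}\frac{g_pg_{p'}}{|p-p'|^\alpha},\qquad\alpha\ge0 .
\ee
For $\alpha>2$, Eqs.~(\ref{few})--(\ref{decay}) hold uniformly in $L$, and so the theorem applies. It applies equally to any other commuting few-body model with summable power-law couplings.

For $\alpha\le2$, the known protection mechanism takes over. Any single-spin error on the anyonic vacuum costs an energy of at least $c\Delta_L$, for a constant $c>0$. Here $\Delta_L=L^{2-\alpha}$ for $\alpha<2$, and $\Delta_L=\ln L$ for $\alpha=2$. Suppose that the rates for giving energy to the bath are at most $\gamma_1$. A state stored in the vacuum then suffers no jump up to time $t$ with probability at least $1-3n\gamma_1te^{-c\beta\Delta_L}$. Even at $\alpha=2$, the lifetime outgrows $n$ at low enough temperature. The boundary $\alpha=2$ is therefore exact, and Eq.~(\ref{bounded}) cannot be omitted.

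One might hope to keep the long range while taming the energy, by dividing Eq.~(\ref{anyon}) by $\Delta_L$. But the theorem then applies for every $\alpha$. This includes the all-to-all case $\alpha=0$ associated with cavity modes, where couplings of order $L^{-2}$ allow $j(r)=O(r^{-2})$. It is thus the divergent energy per spin that protects these memories, and not the range.

Eq.~(\ref{decay}) cannot be omitted either. The four-dimensional toric code \cite{dennis,ahhh}, with its spins laid out in a plane, satisfies the other two conditions and is self-correcting.

This example also shows that the theorem is not a statement about energy barriers. Laid out on an $L\times L$ array, that code has a barrier of order $L^{1/2}$. Multiplying its Hamiltonian by $L^{-1/4}$ satisfies Eq.~(\ref{decay}) with $j(r)=O(r^{-1/4})$, while the barrier still diverges.

\section{Outlook}

A planar memory built from commuting few-body terms must pay for self-correction in one of two ways. Either the energy per spin grows with the system, or some pairs of arbitrarily distant spins remain strongly coupled.

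Several matters are not settled by this. The constant $K$ is enormous at low temperature, so the theorem gives no practical estimate and does not rule out partial self-correction. For encodings far from equilibrium it leaves room for a lifetime that grows up to linearly in $n$. It also says nothing about non-commuting terms, terms of unbounded weight, or baths whose rates vanish at some frequencies. Any two-dimensional proposal that aims for more, with bounded and decaying couplings, will have to make use of one of these.

\end{document}
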